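\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\VC{\mbox{\rm VC-dim}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Sunflowers with many petals in set systems of bounded dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An {\em $r$-sunflower} consists of $r$ distinct sets, any two of which meet in the same set. We prove that for every $\eps>0$ there is a constant $C=C(\eps)$ such that every family of at least
\[\left((1+\eps)r+C\log d\right)^k\]
sets of size $k$ with VC-dimension at most $d$, where $d\ge 2$, contains an $r$-sunflower. The base in the best previous bound was $O(r\log d)$. Our base is asymptotically optimal, uniformly in $k$, whenever $r/\log d\to\infty$.

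For arbitrary families of $k$-element sets, this lowers the bound $(Cr\log k)^k$ in the sunflower lemma to $((1+\eps)r+C\log k)^k$. In particular, the Erd\H os-Rado conjecture holds in the strong form $(Cr)^k$ for all $r\ge \log k$.
\end{abstract}

\section{Introduction}

Distinct sets $S_1,\ldots,S_r$ are said to form an {\em $r$-sunflower} if the intersection $S_i\cap S_j$ is the same for all $i\neq j$. Write $f_r(k)$ for the least $m$ such that an $r$-sunflower can be found among any $m$ distinct $k$-sets, that is, sets with $k$ elements. Throughout, $\log$ stands for the binary logarithm and $\ln$ for the natural one.

In 1960, Erd\H os and Rado \cite{ErRa} showed that $(r-1)^k<f_r(k)\le k!(r-1)^k+1$, and conjectured that $f_r(k)\le C(r)^k$. The breakthrough of Alweiss, Lovett, Wu, and Zhang \cite{ALWZ} was refined by Rao \cite{R} and by Bell, Chueluecha, and Warnke \cite{BCW} to the current record,
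\begin{equation}\label{bcw}
f_r(k)\le (Cr\log k)^k,
\end{equation}
with an absolute constant $C$. At the other extreme, Kostochka, R\"odl, and Talysheva \cite{KRT} proved that $f_r(k)=(1+o(1))r^k$ if $k$ is fixed and $r\to\infty$.
\smallskip

A family $\mathcal F$ {\em shatters} a set $D$ if each subset of $D$ is of the form $S\cap D$ with $S\in\mathcal F$. The size of a largest shattered set is the {\em VC-dimension} of $\mathcal F$, written $\VC(\mathcal F)$. Let $f^d_r(k)$ be defined like $f_r(k)$, but only for families of VC-dimension at most $d$. This function was introduced by Fox, Pach, and Suk \cite{FPS}, whose main result is that
\[f^d_r(k)\le 2^{10k(dr)^{2\log^*k}}\]
for $d,k,r\ge2$. Balogh, Bernshteyn, Delcourt, Ferber, and Pham \cite{BBDFP} brought the base of the exponential down to $O(r(\log d+\log^*k))$, and settled the case $d=1$ exactly. Ge, Wang, Xu, and Zhao \cite{GWXZ} were the first to obtain a base independent of $k$, namely $50dr$. Shortly afterwards, Shangguan \cite{Sh} proved that, for $d\ge 2$,
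\begin{equation}\label{shang}
f^d_r(k)\le (Cr\log d)^k.
\end{equation}
As for lower bounds, the edge sets of the root-to-leaf paths in a complete $(r-1)$-ary tree of depth $k$ show that $f^d_r(k)>(r-1)^k$ for every $d\ge1$; see \cite{FPS,BBDFP}.
\smallskip

Our main result replaces the product of $r$ and $\log d$ in (\ref{shang}) by a sum, in which $r$ has the right coefficient.

\begin{theorem}\label{main}
For every $\eps>0$, there is a constant $C=C(\eps)$ such that, for all integers $d,r\ge2$ and $k\ge1$, we have
\[f^d_r(k)\le \left((1+\eps)r+C\log d\right)^k.\]
\end{theorem}

This improves the base in (\ref{shang}) by a factor of order $\min(r,\log d)$. Together with the tree construction, it shows that $f^d_r(k)^{1/k}=\Theta(r)$ for $r\ge\log d$, with absolute implied constants, and that
\[f^d_r(k)^{1/k}=(1+o(1))r\qquad\mbox{as } r/\log d\to\infty,\]
uniformly in $k$. When $r$ is fixed, we gain nothing in the order of the base.

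No family of $k$-sets shatters a set with more than $k$ elements. Hence, the case $d=k$ gives the following improvement of (\ref{bcw}).

\begin{corollary}\label{general}
For every $\eps>0$, there is a constant $C=C(\eps)$ such that, for all integers $k,r\ge2$, we have
\[f_r(k)\le\left((1+\eps)r+C\log k\right)^k.\]
\end{corollary}

Following \cite{ALWZ}, we find sunflowers by finding disjoint members in a spread family. A random subset $S$ of a finite set $X$ is {\em $q$-spread} if $\PP[A\subseteq S]\le q^{|A|}$ for every $A\subseteq X$. A random subset of $Y$ is {\em $p$-random} if it includes the elements of $Y$ independently, each with probability $p$. To {\em couple} random objects is to realize them on a common probability space.

\begin{theorem}\label{disjoint}
For every $\eps>0$, there is a constant $C=C(\eps)$ with the following property. Let $d,r\ge2$ be integers, and let $1/q\ge(1+\eps)r+C\log d$. Let $S_1,\ldots,S_r$ be $q$-spread random subsets of a finite set $X$, each taking its values in a family of VC-dimension at most $d$. Then $S_1,\ldots,S_r$ can be coupled so that they are pairwise disjoint with probability at least $1/2$.
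\end{theorem}

The proofs of (\ref{bcw}) and (\ref{shang}) color the ground set at random with about $r$ colors, and look for a member of the family in each color class separately. A class needs density of order $q\log d$ for this to succeed (see \cite{Sh}), so the logarithm is paid $r$ times. We pay it only once. The key point is that a random set which already has constant density can absorb an independent $q$-spread set, while its density grows by no more than about $q$. For a random variable $G$, let $\|G\|_s=(\EE|G|^s)^{1/s}$.

\begin{theorem}\label{absorb}
For every $0<\eps\le1/2$, there is a constant $C=C(\eps)$ with the following property. Let $n\ge1$, $0<\beta\le1/2$, $\eps\le p\le1$, and $1/q\ge C\log(n/\beta)$. Let $S$ be a $q$-spread random subset of a finite set $X$, and let $Y\subseteq X$ have at most $n$ elements. Then $S$ can be coupled with random sets $V\subseteq Z\subseteq Y$ so that
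\begin{enumerate}
\item[(i)] $V$ is $p$-random and independent of $S$, and $Z$ is $\left(p+(1+\eps)(1-p)q\right)$-random;
\item[(ii)] $\PP[S\cap Y\subseteq Z]\ge1-\beta$;
\item[(iii)] $\left\|\PP[x\in S\mid Z]\right\|_4\le\PP[x\in S]^{3/4}$ for every $x\in X$.
\end{enumerate}
\end{theorem}

We cover $S$ in rounds. In each round, a small random set $W$ covers a fixed proportion of what is left of $S$. The remainder is better spread on average, but need not be so once $W$ is known. We therefore reveal only the union of $W$ with a much denser piece of $V$. By hypercontractivity, the improvement survives this conditioning, so the costs of the rounds form a geometric series. The coupling used in a single round builds on the spectral method of Li \cite{Li} and on the thinning theorem of Fang and Wang \cite{FW}.
\smallskip

The single round is the subject of Section~\ref{sec2}. Theorem~\ref{absorb} is proved in Section~\ref{sec3}, and Theorems~\ref{disjoint} and~\ref{main} are deduced from it in Section~\ref{sec4}. We close with a few remarks on what remains open. All random objects below take finitely many values, and we condition only on values of positive probability. The dependence of the constants on $\eps$ has not been optimized.

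\section{Covering part of a spread set}\label{sec2}

We use the finite case of Strassen's theorem \cite{St}. A subset $U$ of a partially ordered set is an {\em up-set} if $I\in U$ and $J\ge I$ imply $J\in U$.

\begin{lemma}[Strassen]\label{strassen}
Let $L$ and $L'$ be random elements of a finite partially ordered set. If $\PP[L'\in U]\le\PP[L\in U]$ for every up-set $U$, then they can be coupled so that $L'\le L$.
\end{lemma}

Talagrand \cite{Ta} conjectured that if the elements of a $q$-spread set are retained independently with a fixed probability less than one, then the resulting set can be coupled to lie inside an $O(q)$-random set. Fang and Wang \cite{FW} proved this by adapting the argument of Li \cite{Li}; see also Park and Talagrand \cite{PT} for a second moment approach. That statement corresponds to the case $m=2$ of the next lemma. We need a version that handles many retention probabilities at once. The proof rests on the same idea, with a different orthogonal basis.

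\begin{lemma}\label{levels}
Let $q>0$, $m\ge2$, and $0<u_1<\cdots<u_{m-1}$. Put $a_m=b_m=1$ and
\[a_i=\frac{u_i}{1+u_i},\qquad b_i=\frac{qu_i}{1+qu_i}\qquad(1\le i<m).\]
Let $\xi$ and $\eta$ be random vectors in $[m]^Y$, each with independent coordinates, such that $\PP[\xi_x\le i]=a_i$ and $\PP[\eta_x\le i]=b_i$. Let $T$ be a $q$-spread random subset of $Y$, independent of $\xi$. Then the pair $(T,\xi)$ can be coupled with $\eta$ so that $\eta_x\le\xi_x$ for all $x\in T$.
\end{lemma}

\begin{proof}
Order $[m]^Y$ coordinatewise. For $B\subseteq Y$, let $\Omega_B$ be the set of vectors in $[m]^Y$ that equal $m$ outside $B$, and let $\xi^B\in\Omega_B$ be the vector that agrees with $\xi$ on $B$. By Lemma~\ref{strassen}, it is enough to prove that
\begin{equation}\label{goal}
\PP[\xi^T\in U]\ge\PP[\eta\in U]
\end{equation}
for every nonempty up-set $U$. Indeed, we can then couple $\eta\le\xi^T$ and sample $(T,\xi)$ conditionally on $\xi^T$. Fix $U$, and write $w=\PP[\eta\in U]>0$.
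\smallskip

Define functions on $[m]$ by $e_i(\ell)=\one[\ell\le i]/a_i$, and let $\varphi_i=e_i-e_{i+1}$ for $i<m$ and $\varphi_m=e_m=1$. With respect to the law of $\xi_x$, we have $\EE[e_ie_j]=1/a_{\max(i,j)}$. It follows that $\varphi_1,\ldots,\varphi_m$ are orthogonal, and that $\|\varphi_i\|_2^2=1/a_i-1/a_{i+1}$ for $i<m$. Define $\psi_1,\ldots,\psi_m$ in the same way from the numbers $b_i$, and take their norms with respect to the law of $\eta_x$. Since $1/a_i-1=q(1/b_i-1)$ for all $i\le m$, we have $\|\varphi_i\|_2^2=q\|\psi_i\|_2^2$ for $i<m$.

For $I\in[m]^Y$, set $\Phi_I(\ell)=\prod_x\varphi_{I_x}(\ell_x)$ and $\Psi_I(\ell)=\prod_x\psi_{I_x}(\ell_x)$. These are orthogonal bases for the laws of $\xi$ and $\eta$, respectively. Writing $A(I)=\{x:I_x<m\}$, we have
\[\|\Phi_I\|_2^2=q^{|A(I)|}\|\Psi_I\|_2^2.\]
Let $c_I=\EE[\one_U(\eta)\Psi_I(\eta)]$. By Parseval's identity, $\sum_Ic_I^2/\|\Psi_I\|_2^2=w$.
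\smallskip

For $B\subseteq Y$, consider the function
\[g_B=\sum_{I\in\Omega_B}\frac{c_I}{\|\Phi_I\|_2^2}\,\Phi_I,\]
which depends only on the coordinates in $B$. We claim that it vanishes on $\Omega_B\setminus U$. By orthogonality, $\EE[g_B(\xi)\Phi_I(\xi)]=\EE[\one_U(\eta)\Psi_I(\eta)]$ for every $I\in\Omega_B$. Fix $J\in\Omega_B$, and sum this identity over all $I\ge J$. As $\varphi_i+\cdots+\varphi_m=e_i$, and similarly for the $\psi_i$, we obtain
\[\EE[g_B(\xi)\mid\xi\le J]=\PP[\eta\in U\mid\eta\le J].\]
If $J\notin U$, the right-hand side is zero, and so
\[\sum_{J'\in\Omega_B,\ J'\le J}g_B(J')\,\PP[\xi^B=J']=0.\]
Here, every $J'$ lies in $\Omega_B\setminus U$ and all the probabilities are positive. The claim follows by induction along the partial order.
\smallskip

We have $\EE[g_B(\xi^B)]=c_{(m,\ldots,m)}=w$. By the claim and the Cauchy-Schwarz inequality,
\[w^2\le\PP[\xi^B\in U]\cdot Q(B),\qquad\mbox{where}\qquad Q(B)=\|g_B\|_2^2=\sum_{I:\,A(I)\subseteq B}q^{-|A(I)|}\frac{c_I^2}{\|\Psi_I\|_2^2}.\]
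Since $T$ is $q$-spread, $\EE[Q(T)]\le w$. Take square roots in the last inequality, average over $B=T$, and apply Cauchy-Schwarz once more. This gives
\[w^2\le\PP[\xi^T\in U]\cdot\EE[Q(T)]\le\PP[\xi^T\in U]\cdot w,\]
which is (\ref{goal}).
\end{proof}

With $m=2$ and $u_1=t$, Lemma~\ref{levels} produces a random set $W$ of density about $tq$ such that $T\setminus W$ is $q/(1+t)$-spread. The extra levels limit how much $W$ can tell us about $T\setminus W$. This is expressed by an exponent $s>1$ that does not depend on $q$.

\begin{lemma}\label{round}
Let $0<t\le1/10$, and define $s\in(1,2)$ by $1/s=1-t^3/20$. For any $q>0$, every $q$-spread random subset $T$ of $Y$ can be coupled with a $\frac{tq}{1+tq}$-random subset $W$ of $Y$ so that, for every $A\subseteq Y$,
\[\left\|\PP[A\subseteq T\setminus W\mid W]\right\|_s\le\left((1-t+2t^2)q\right)^{|A|}.\]
\end{lemma}

\begin{proof}
Let $u_i=2^{i-1}t$, and choose $m\ge2$ with $qu_m\ge1$. Apply Lemma~\ref{levels} with $u_1,\ldots,u_{m-1}$, and put $W=\{x:\eta_x=1\}$. Then $W$ is $b_1$-random, as required, and $b_i\le qu_i$ for all $i\le m$. Write $\pi_i=\PP[\xi_x=i]$ and $\theta=1-1/s=t^3/20$.
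\smallskip

Every $x\in T\setminus W$ satisfies $2\le\eta_x\le\xi_x$. Hence, $\PP[A\subseteq T\setminus W\mid W]=\sum_\ell G_\ell$, where $\ell$ runs over $\{2,\ldots,m\}^A$ and
\[G_\ell=\PP[A\subseteq T\setminus W\mbox{ and }\xi_x=\ell_x\mbox{ for all }x\in A\mid W].\]
Since $T$ is $q$-spread and independent of $\xi$, we have $\|G_\ell\|_1\le\prod_{x\in A}q\pi_{\ell_x}$. On the other hand, the coordinates of $\eta$ remain independent given $W$, and $\PP[\eta_x\le i\mid\eta_x\ge2]=(b_i-b_1)/(1-b_1)\le b_i$. Therefore,
\[G_\ell\le\PP[2\le\eta_x\le\ell_x\mbox{ for all }x\in A\mid W]\le\prod_{x\in A}qu_{\ell_x}.\]
Using $\|G_\ell\|_s\le\|G_\ell\|_1^{1-\theta}\|G_\ell\|_\infty^\theta$ and the triangle inequality, we get
\[\left\|\PP[A\subseteq T\setminus W\mid W]\right\|_s\le(\sigma q)^{|A|},\qquad\mbox{where}\qquad\sigma=\sum_{i=2}^m\pi_i(u_i/\pi_i)^\theta.\]

It remains to estimate $\sigma$. For $y>0$, convexity in the exponent gives $y^\theta\le1+4\theta y^{1/4}$. Moreover, $\sum_{i\ge2}\pi_i=1/(1+t)$, and $\pi_i\le1/(1+u_{i-1})\le2/u_i$ for $i\ge2$. Thus,
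\[\sigma\le\frac1{1+t}+4\theta\sum_{i=2}^m\pi_i^{3/4}u_i^{1/4}\le\frac1{1+t}+8\theta\sum_{i\ge2}u_i^{-1/2}\le1-t+t^2+\frac{20\theta}{\sqrt t}\le1-t+2t^2.\qedhere\]
\end{proof}

\section{Absorbing a spread set--Proof of Theorem~\ref{absorb}}\label{sec3}

We need a hypercontractive inequality for the operation of hiding a sparse random set inside a denser one. Inequalities of this type, and their reduction to a single coordinate, go back to Bonami \cite{Bo}, Beckner \cite{Be}, and Ahlswede and G\'acs \cite{AG}. We include a proof of the form that we use.

\begin{lemma}\label{hyper}
Let $1<s\le2\le j$ and $K=8/(s-1)$. Let $V$ be a $v$-random and $W$ a $\delta$-random subset of $Y$, independent of each other, where $0<j\delta\le(v/K)^K$. Then, for every function $g:2^Y\to[0,\infty)$, we have
\[\left\|\EE[g(W)\mid V\cup W]\right\|_j\le\|g(W)\|_s.\]
\end{lemma}

\begin{proof}
Suppose first that $Y=\{x\}$. Let $z=\PP[x\in V\cup W]\ge v$ and $\rho=\delta/z$. By scaling and continuity, we may assume that $g(\emptyset)=1$ and $g(\{x\})=1+y$, where $y\ge-1$. We have to show that
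\begin{equation}\label{twopoint}
M^s\le1-\delta+\delta(1+y)^s,\qquad\mbox{where}\qquad M=\left(1-z+z(1+\rho y)^j\right)^{1/j}.
\end{equation}
Set $y_0=(4/z)^{1/(s-1)}\ge4$. As $K\ge8$ and $K\ge1+1/(s-1)$, our assumption implies that $j\delta\le(z/K)(z/4)^{1/(s-1)}$, that is,
\begin{equation}\label{small}
j\rho y_0\le(s-1)/8.
\end{equation}

\noindent\emph{Case 1:} Suppose that $y\le y_0$. Then $|j\rho y|\le1$, so $(1+\rho y)^j\le e^{j\rho y}\le1+j\rho y+(j\rho y)^2$. Hence, $M^j\le1+j(\delta y+j\rho\delta y^2)$. Raising this to the power $s/j\le1$, by Bernoulli's inequality we obtain
\[M^s\le1+s\delta y+2j\rho\delta y^2.\]
On $(-1,y_0]$, the second derivative of $(1+y)^s$ is at least $(s-1)/(2y_0)$. Therefore,
\[1-\delta+\delta(1+y)^s\ge1+s\delta y+\frac{s-1}{4y_0}\,\delta y^2,\]
and (\ref{twopoint}) follows from (\ref{small}).
\medskip

\noindent\emph{Case 2:} Suppose that $y>y_0$. Then $M^s\le(1+\rho y)^s\le1+4\max(\rho y,\rho^sy^s)$. We have $y^{s-1}\ge4/z$ and, by (\ref{small}), $\rho^{s-1}\le z/4$. Thus, $M^s\le1+z\rho y^s=1+\delta y^s$, which implies (\ref{twopoint}).
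\medskip

For general $Y$, we use induction on $|Y|$. The conditional expectation is the tensor product of the operators belonging to the single coordinates. Fix $x\in Y$, and let $P$ be the product of the operators of all the other coordinates. Write $Z=V\cup W$, $Z'=Z\setminus\{x\}$, and $W_x=W\cap\{x\}$. Applying, in turn, the one-coordinate inequality, Minkowski's inequality (as $j\ge s$), and the induction hypothesis, we get
\[\left\|\EE[g(W)\mid Z]\right\|_j\le\left\|\,\|Pg\|_{L^s(W_x)}\right\|_{L^j(Z')}\le\left\|\,\|Pg\|_{L^j(Z')}\right\|_{L^s(W_x)}\le\|g(W)\|_s.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{absorb}]
We start by fixing the parameters. Let $t=\eps/5$, let $s$ be as in Lemma~\ref{round}, and put $K=8/(s-1)$ and $\lambda=1-t+3t^2<1$. These depend only on $\eps$. Note that
\begin{equation}\label{lambda}
(1+t^2)(1-t+2t^2)\le\lambda.
\end{equation}
Let $m=\lceil\ln(2n/\beta)/(1-\lambda)\rceil$, and let $j\ge2$ be the least integer with $(1+t^2)^j\ge4mn/\beta$. Then $j\le C_0\log(n/\beta)$ for some $C_0=C_0(\eps)$, so that $jq\le C_0/C$. Set $q_i=\lambda^iq$ and, for $1\le i\le m$,
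\[\delta_i=\frac{tq_{i-1}}{1+tq_{i-1}},\qquad v_i=K(jq_{i-1})^{1/K}.\]
We have $nq_m\le\beta/2$ and $j\delta_i\le(v_i/K)^K$. Summing two geometric series gives
\[\sum_{i=1}^m\delta_i\le\frac{q}{1-3t}\le(1+\eps)q,\qquad\sum_{i=1}^mv_i\le\frac{K(C_0/C)^{1/K}}{1-\lambda^{1/K}}.\]
As $q\le1/C$, we can choose $C=C(\eps)$ so large that
\begin{equation}\label{tiny}
2q+\sum_{i=1}^mv_i\le\frac14\left(\frac{\eps}{48}\right)^{24}.
\end{equation}
Finally, define $\delta_0,v_0\in[0,1]$ by
\begin{equation}\label{products}
\prod_{i=0}^m(1-\delta_i)=1-(1+\eps)q,\qquad\prod_{i=0}^m(1-v_i)=1-p.
\end{equation}
This is possible by the above estimates, and we have $v_0\ge p-\sum_{i\ge1}v_i\ge\eps/2$.
\smallskip

Let $S,V_0,\ldots,V_m,W_0$ be independent, where $V_i$ is a $v_i$-random and $W_0$ is a $\delta_0$-random subset of $Y$. We construct sets $W_1,\ldots,W_m$ one by one. For $i\ge1$, let $Z_i=V_i\cup W_i$, and for $i\ge0$, let
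\[H_i=(Z_1,\ldots,Z_i),\qquad T_i=(S\cap Y)\setminus(Z_1\cup\cdots\cup Z_i).\]
Call a value of $H_i$ {\em good} if, conditioned on this value, $T_i$ is $q_i$-spread. The empty sequence $H_0$ is good.

Suppose that $W_1,\ldots,W_{i-1}$ have been constructed, and that $H_{i-1}=h$. If $h$ is good, take the coupling $(T,W)$ given by Lemma~\ref{round}, with $q_{i-1}$ in place of $q$, for the conditional law of $T_{i-1}$ given $H_{i-1}=h$. Using fresh randomness, sample $W_i$ from the conditional law of $W$ given $T=T_{i-1}$. If $h$ is not good, let $W_i$ be a fresh $\delta_i$-random set. In either case, $W_i$ is $\delta_i$-random given $H_{i-1}$, and $V_i$ is independent of $(S,H_{i-1},W_i)$. Consequently, $Z_1,\ldots,Z_m$ are independent, and each $Z_i$ is $\left(1-(1-v_i)(1-\delta_i)\right)$-random. The sets $V_0$ and $W_0$ play no role in this process. Put
\[V=V_0\cup\cdots\cup V_m,\qquad Z^*=W_0\cup Z_1\cup\cdots\cup Z_m,\qquad Z=V_0\cup Z^*.\]
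Then $V\subseteq Z$, the set $V$ is independent of $S$, and (i) follows from (\ref{products}).
\smallskip

To prove (ii), condition on a good value of $H_{i-1}$. For a nonempty $A\subseteq Y$, let $g_A(W_i)=\PP[A\subseteq T_{i-1}\setminus W_i\mid W_i]$. Since $T_i\subseteq T_{i-1}\setminus W_i$ and $V_i$ is independent of $(T_{i-1},W_i)$, we have
\[\PP[A\subseteq T_i\mid Z_i]\le\EE[g_A(W_i)\mid Z_i].\]
By Lemmas~\ref{hyper} and~\ref{round}, it follows that
\[\left\|\PP[A\subseteq T_i\mid Z_i]\right\|_j\le\|g_A(W_i)\|_s\le\left((1-t+2t^2)q_{i-1}\right)^{|A|}.\]
By (\ref{lambda}) and Markov's inequality, $\PP[A\subseteq T_i\mid Z_i]$ exceeds $q_i^{|A|}$ with probability at most $(1+t^2)^{-j|A|}$. Summing over all nonempty $A\subseteq Y$, we find that $H_i$ fails to be good with conditional probability at most
\[\left(1+\frac{\beta}{4mn}\right)^n-1\le\frac{\beta}{2m}.\]
Hence, $H_m$ is good with probability at least $1-\beta/2$. Given a good value of $H_m$, the set $T_m$ is nonempty with probability at most $nq_m\le\beta/2$. If $T_m$ is empty, then $S\cap Y\subseteq Z$. This proves (ii).
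\smallskip

For (iii), observe that $Z^*$ is $z^*$-random, where $0<z^*\le2q+\sum_{i\ge1}v_i$. By (\ref{tiny}), we have $4z^*\le(v_0/24)^{24}$. Thus, Lemma~\ref{hyper} applies to $V_0$ and $Z^*$ with the exponents $4/3$ and $4$. Since $V_0$ is independent of $(S,Z^*)$, for every $x\in X$ we obtain
\[\left\|\PP[x\in S\mid Z]\right\|_4=\left\|\EE\left[\PP[x\in S\mid Z^*]\mid Z\right]\right\|_4\le\left\|\PP[x\in S\mid Z^*]\right\|_{4/3}\le\PP[x\in S]^{3/4},\]
where the last step is Jensen's inequality.
\end{proof}

\section{Bounded VC-dimension--Proofs of Theorems~\ref{disjoint} and~\ref{main}}\label{sec4}

Applying Theorem~\ref{absorb} both to a random set and to its complement, we can fit a spread set between two nested random sets whose densities differ by only $(1+\eps)q$.

\begin{lemma}\label{between}
Let $\eps,n,\beta,q,S,Y$ be as in Theorem~\ref{absorb}, and put $a=(1+\eps)q$. Suppose that $\eps\le p^-$ and $p^+=p^-+a\le1-\eps$. Then $S$ can be coupled with a $p^-$-random set $Z^-$ and a $p^+$-random set $Z^+$ so that $Z^-\subseteq Z^+\subseteq Y$,
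\[\PP[S\cap Y\subseteq Z^+\setminus Z^-]\ge1-2\beta,\]
and $\left\|\PP[x\in S\mid Z^-]\right\|_4\le\PP[x\in S]^{3/4}$ for every $x\in X$.
\end{lemma}

\begin{proof}
Let $p=p^-/(1-a)$. Then $p^-\le p\le p^+$, so both $p$ and $1-p$ are at least $\eps$. Let $V$ be a $p$-random subset of $Y$, independent of $S$. Theorem~\ref{absorb} extends the pair $(S,V)$ by a set $Z^+\supseteq V$ of density $p+a(1-p)=p^+$. With $1-p$ in place of $p$, it also extends the pair $(S,Y\setminus V)$ by a set $Z'\supseteq Y\setminus V$ of density $1-p+ap=1-p^-$. Sample $Z^+$ and $Z'$ independently given $(S,V)$, and put $Z^-=Y\setminus Z'$.

We have $Z^-\subseteq V\subseteq Z^+$. With probability at least $1-2\beta$, the set $S\cap Y$ is contained in $Z^+\cap Z'=Z^+\setminus Z^-$. The last assertion is property (iii) for $Z'$.
\end{proof}

The VC-dimension enters only through the following classical result \cite{Sa,She}.

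\begin{lemma}[Sauer, Shelah, Perles]\label{ss}
If $\VC(\mathcal F)\le d$, then for every $N$-element set $Y$, the number of distinct intersections $S\cap Y$ with $S\in\mathcal F$ is at most $\sum_{i=0}^d\binom Ni\le(N+1)^d$.
\end{lemma}

As in \cite{FPS}, we separate the frequent elements of the ground set from the rare ones. The first part of the next lemma is a variant of an estimate of Ge, Wang, Xu, and Zhao \cite{GWXZ}, and its proof follows Shangguan \cite{Sh}.

\begin{lemma}\label{frequent}
Let $S$ be a $\frac12$-spread random set taking its values in a family of VC-dimension at most $d$, where $d\ge1$, and write $\mu_x=\PP[x\in S]$. Then, for every $M\ge1$, we have
\[|\{x:\mu_x\ge1/M\}|\le16(dM)^{4/3}\qquad\mbox{and}\qquad\sum_{x:\,\mu_x<1/M}\mu_x^{3/2}\le400\,d^{4/3}M^{-1/6}.\]
\end{lemma}

\begin{proof}
Let $Y=\{x:\mu_x\ge1/M\}$ and $N=|Y|$. For every $A\subseteq Y$, we have $\PP[S\cap Y=A]\le2^{-|A|}$. By Jensen's inequality and Lemma~\ref{ss},
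\[2^{N/M}\le\EE\left[2^{|S\cap Y|}\right]\le(N+1)^d.\]
Hence, $N/M\le d\log(N+1)\le8dN^{1/4}$, which gives the first bound. Applying it with $2^{i+1}M$ in place of $M$, for each $i\ge0$, we obtain
\[\sum_{x:\,\mu_x<1/M}\mu_x^{3/2}\le\sum_{i\ge0}16\,(2^{i+1}dM)^{4/3}(2^iM)^{-3/2}\le400\,d^{4/3}M^{-1/6}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{disjoint}]
We may assume that $\eps\le1$. Set $\eps_0=\eps/5$ and
\[M=(800\,r^2d^{4/3})^6,\qquad n=16r(dM)^{4/3},\qquad\beta=\frac1{8r}.\]
Write $\mu_{i,x}=\PP[x\in S_i]$, and let $Y$ consist of those $x\in X$ for which $\mu_{i,x}\ge1/M$ for some $i$. Since $q\le1/2$, Lemma~\ref{frequent} shows that $|Y|\le n$ and that
\begin{equation}\label{rare}
\sum_{x\notin Y}\mu_{i,x}^{3/2}\le\frac1{2r^2}\qquad\mbox{for every }i.
\end{equation}

Let $C_1$ be the constant of Theorem~\ref{absorb} for $\eps_0$. We have $\log(n/\beta)=O(\log d+\log r)$ and $\log d\ge1$. Hence, if $C=C(\eps)$ is large enough, then $C_1\log(n/\beta)\le r+C\log d\le1/q$ for all $d,r\ge2$. Put $p_i=\eps_0+i(1+\eps_0)q$ for $0\le i\le r$. As $rq\le1/(1+5\eps_0)$ and $\eps_0\le1/5$, we have
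\[p_r\le\eps_0+\frac{1+\eps_0}{1+5\eps_0}\le1-\eps_0.\]
Thus, for each $i\in[r]$, Lemma~\ref{between} provides a coupling $(S_i,Z_i^-,Z_i^+)$ in which $Z_i^-$ is $p_{i-1}$-random and $Z_i^+$ is $p_i$-random.
\smallskip

We link these couplings into a chain. Let $Z_0$ be a $p_0$-random subset of $Y$. For $i=1,\ldots,r$, use fresh randomness to sample $(S_i,Z_i)$ from the conditional law of $(S_i,Z_i^+)$ given $Z_i^-=Z_{i-1}$. By induction, $(S_i,Z_{i-1},Z_i)$ has the same law as $(S_i,Z_i^-,Z_i^+)$. In particular, $Z_0\subseteq Z_1\subseteq\cdots\subseteq Z_r$. With probability at least $1-2r\beta=3/4$, we have $S_i\cap Y\subseteq Z_i\setminus Z_{i-1}$ for all $i$, and then no two of the sets $S_i$ meet inside $Y$.
\smallskip

Now let $i<j$ and $x\notin Y$. Given $Z_{j-1}$, the set $S_j$ is independent of $S_i$. By H\"older's inequality and the last assertion of Lemma~\ref{between},
\[\PP[x\in S_i\cap S_j]=\EE\left[\one[x\in S_i]\cdot\PP[x\in S_j\mid Z_{j-1}]\right]\le\mu_{i,x}^{3/4}\mu_{j,x}^{3/4}\le\frac{\mu_{i,x}^{3/2}+\mu_{j,x}^{3/2}}2.\]
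Summing over $x$, $i$, and $j$, and using (\ref{rare}), we see that two of the sets meet outside $Y$ with probability at most $\binom r2/(2r^2)\le1/4$. Therefore, $S_1,\ldots,S_r$ are pairwise disjoint with probability at least $1/2$.
\end{proof}

The passage from disjoint sets to sunflowers is standard; see \cite{ALWZ,BCW}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\kappa=(1+\eps)r+C\log d$, where $C$ is the constant of Theorem~\ref{disjoint}. Let $\mathcal F$ be a finite family of $k$-sets with $\VC(\mathcal F)\le d$ and $|\mathcal F|>\kappa^k$. For a set $B$, write $\mathcal F_B=\{S\setminus B:B\subseteq S\in\mathcal F\}$. Choose $B$ maximal under inclusion such that $|\mathcal F_B|>\kappa^{k-|B|}$; the empty set satisfies this inequality, and no set of size at least $k$ does. So, the members of $\mathcal F_B$ are nonempty. By maximality, every nonempty set $A$ disjoint from $B$ satisfies
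\[|\mathcal F_{B\cup A}|\le\kappa^{k-|B|-|A|}<\kappa^{-|A|}|\mathcal F_B|.\]
Hence, a uniformly random member of $\mathcal F_B$ is $(1/\kappa)$-spread. Clearly, $\VC(\mathcal F_B)\le d$. By Theorem~\ref{disjoint}, $\mathcal F_B$ has $r$ pairwise disjoint members, and they are distinct because they are nonempty. Adding $B$ to each of them gives an $r$-sunflower in $\mathcal F$.

We conclude that $f^d_r(k)\le\kappa^k+1\le(\kappa+1)^k$, and the theorem holds with the constant $C+1$.
\end{proof}

\section{Concluding Remarks}

For a fixed number of petals, our base is still of order $\log d$. Since $f_r(k)=f^k_r(k)$, a base that is $o(\log d)$ for fixed $r$ would improve the order of the base in (\ref{bcw}), and a base independent of $d$ would prove the Erd\H os-Rado conjecture. We have achieved neither.

Theorem~\ref{disjoint} itself leaves little room for improvement. A uniformly random transversal of disjoint blocks of size $r-1$ is $\frac1{r-1}$-spread, and no $r$ such transversals are pairwise disjoint. So, the coefficient of $r$ cannot be smaller than $1$. Furthermore, there are intersecting families of $k$-sets that support a $q$-spread distribution with $1/q=\Omega(\log k/\log\log k)$; see \cite{LSZ,ALWZ}. Thus, the term $\log d$ is within a factor of order $\log\log d$ of the truth.
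\smallskip

Our constant $C(\eps)$ grows quickly as $\eps\to0$, and it would be interesting to determine the second-order term of $f^d_r(k)^{1/k}$ for large $r$. Perhaps the factor $1+\eps$ is not needed at all.

\begin{conjecture}
There is an absolute constant $C$ such that $f^d_r(k)\le(r+C\log d)^k$ for all integers $d,r\ge2$ and $k\ge1$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{AG} R. Ahlswede and P. G\'acs, Spreading of sets in product spaces and hypercontraction of the Markov operator, {\em Ann. Probab.} {\bf 4} (1976), 925--939.

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu, and J. Zhang, Improved bounds for the sunflower lemma, {\em Ann. of Math.} {\bf 194} (2021), 795--815.

\bibitem{BBDFP} J. Balogh, A. Bernshteyn, M. Delcourt, A. Ferber, and H. T. Pham, Sunflowers in set systems with small VC-dimension, {\em Combinatorica} {\bf 45} (2025); arXiv:2408.04165.

\bibitem{Be} W. Beckner, Inequalities in Fourier analysis, {\em Ann. of Math.} {\bf 102} (1975), 159--182.

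\bibitem{BCW} T. Bell, S. Chueluecha, and L. Warnke, Note on sunflowers, {\em Discrete Math.} {\bf 344} (2021), 112367.

\bibitem{Bo} A. Bonami, \'Etude des coefficients de Fourier des fonctions de $L^p(G)$, {\em Ann. Inst. Fourier} {\bf 20} (1970), 335--402.

\bibitem{ErRa} P. Erd\H os and R. Rado, Intersection theorems for systems of sets, {\em J. London Math. Soc.} {\bf 35} (1960), 85--90.

\bibitem{FW} X. Fang and T. Wang, A note on a result of Chen Li: the thinning problem via the kernel method, arXiv:2609.18458, 2026.

\bibitem{FPS} J. Fox, J. Pach, and A. Suk, Sunflowers in set systems of bounded dimension, {\em Combinatorica} {\bf 43} (2023), 187--202.

\bibitem{GWXZ} G. Ge, J. Wang, Z. Xu, and X. Zhao, Bounded VC-dimension implies the Erd\H os--Rado sunflower conjecture, arXiv:2609.18995, 2026.

\bibitem{KRT} A. V. Kostochka, V. R\"odl, and L. A. Talysheva, On systems of small sets with no large $\Delta$-subsystems, {\em Combin. Probab. Comput.} {\bf 8} (1999), 265--268.

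\bibitem{Li} C. Li, On $p$-spread measures, arXiv:2609.08967, 2026.

\bibitem{LSZ} S. Lovett, N. Solomon, and J. Zhang, From DNF compression to sunflower theorems via regularity, in {\em 34th Computational Complexity Conference}, 2019.

\bibitem{PT} J. Park and M. Talagrand, AI's solution of Conjecture 9.1, arXiv:2609.33644, 2026.

\bibitem{R} A. Rao, Coding for sunflowers, {\em Discrete Anal.} (2020), Paper No.~2.

\bibitem{Sa} N. Sauer, On the density of families of sets, {\em J. Combin. Theory Ser. A} {\bf 13} (1972), 145--147.

\bibitem{Sh} C. Shangguan, Thresholds and spread in set systems of bounded VC-dimension, arXiv:2609.30263, 2026.

\bibitem{She} S. Shelah, A combinatorial problem; stability and order for models and theories in infinitary languages, {\em Pacific J. Math.} {\bf 41} (1972), 247--261.

\bibitem{St} V. Strassen, The existence of probability measures with given marginals, {\em Ann. Math. Statist.} {\bf 36} (1965), 423--439.

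\bibitem{Ta} M. Talagrand, Are many small sets explicitly small?, in {\em Proc. 42nd ACM Symposium on Theory of Computing}, 2010, 13--36.

\end{thebibliography}

\end{document}
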